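\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{obs}{Observation}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\nc}{{\rm NTC}}

\begin{document}

\title{Sharp F\'ary--Milnor Theorems for Spatial Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite connected graph we determine the infimum of the net total curvature of its knotted embeddings. It is given by a finite combinatorial formula, and it exceeds the infimum over all embeddings by $0$, $\pi$ or $2\pi$. This decides which graphs satisfy a theorem of F\'ary--Milnor type, and with what constant. The proof rests on a description, by three forbidden configurations, of the orientations of a graph which force it to be unknotted. We also show that every connected spatial graph of net total curvature at most $4\pi$ is unknotted. Gulliver and Yamada had proved this for the theta graph, with strict inequality.
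\end{abstract}

\maketitle

\section{INTRODUCTION: THE CURVATURE NEEDED TO KNOT A GRAPH}

A knotted closed curve in $\R^3$ has total curvature greater than $4\pi$. This is the theorem of F\'ary \cite{Fa} and Milnor \cite{M1}, the strict inequality being Milnor's. His proof has an analytic half, which expresses total curvature through the average number of critical points of a height function. It also has a topological half, which says that a curve whose height has only one local maximum is unknotted.

Gulliver and Yamada \cite{GY} extended the analytic half to all finite graphs by introducing the {\em net total curvature} $\nc$. They extended the topological half to the theta graph: its embeddings have $\nc\geq3\pi$, and those with $\nc<4\pi$ are unknotted \cite[Theorem 7]{GY}. They also showed that the complete graphs $K_m$, $m\geq4$, admit no theorem of this kind, and they gave a necessary condition for a graph to admit one. Taniyama \cite{T} had earlier treated the theta graph using a different total curvature. A third notion was studied by Nicolaescu \cite{N}, who found knotted embeddings of almost minimal curvature for a circle with two parallel chords. The unknotting statement in that preprint would raise the bound $4\pi$ for theta graphs to $5\pi$, but Observation \ref{trefoil} below shows that this is not possible.

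Here we supply the topological half for every graph. A height function directs the edges of a graph $G$ upward, and $\nc$ is $\pi$ times the average of a numerical invariant $p$ of the resulting orientation. In section \ref{defs} we single out the {\em tangled} orientations, those containing one of three configurations of at most two cycles. In section \ref{force} we prove that any other orientation forces the graph to be unknotted. In section \ref{permit} we prove that a tangled orientation permits infinitely many knotted isotopy classes.

Write $\phi(G)$ for the least value of $p$, and $\kappa(G)$ for its least value on tangled orientations. The main result (Theorem \ref{main}, section \ref{sharp}) says that an embedding of $G$ with $\nc<\pi\kappa(G)$ is unknotted, and that infinitely many knotted classes have infimum exactly $\pi\kappa(G)$. Thus $G$ satisfies a nonvacuous theorem of F\'ary--Milnor type precisely when $\kappa(G)>\phi(G)$.

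Sections \ref{at} and \ref{closed} concern embeddings whose curvature equals the threshold. For graphs without cut points (Theorem \ref{nocut}) and for trivalent graphs (Theorem \ref{tri}), we show that whenever $\kappa>\phi$, the weak inequality $\nc\leq\pi\kappa$ already implies unknottedness. In the trivalent case we list these graphs. Finally (Theorem \ref{fourpi}), {\em every} connected graph with $\nc\leq4\pi$ is unknotted. For certain graphs with cut points we have not decided whether the threshold is attained by a knotted embedding; see Remark \ref{open}.

\section{DEFINITIONS: CURVATURE AND ORIENTATIONS}\label{defs}

Unless stated otherwise, $G$ is a finite connected graph containing a cycle. Loops and multiple edges are allowed, and edges may be subdivided freely. A vertex is {\em topological} if its degree is not $2$. We write $k$ for the number of vertices of odd degree. An embedded graph is {\em unknotted} if an ambient isotopy carries it into a plane, and {\em knotted} otherwise. A polygonal graph is unknotted exactly when it lies on a polyhedral sphere in $S^3=\R^3\cup\{\infty\}$. By a theorem of Mason \cite{Ma}, any two unknotted embeddings of a connected graph are ambient isotopic.

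\begin{defi}
An {\em orientation} $D$ of $G$ is a subdivision of $G$ with a direction on each edge, having no directed cycle. Let $\delta(v)$ be the number of edges leaving $v$ minus the number entering $v$, and put
$$p(D)=\frac12\sum_v|\delta(v)|=\sum_v\delta(v)^+.$$
A {\em height function} for $D$ is a piecewise linear $h:G\to\R$ which increases strictly along each directed edge and has distinct values at the vertices. A {\em lift} of $h$ is a polygonal embedding of $G$ in $\R^3$ whose third coordinate is $h$.
\end{defi}

The number $2p(D)$ is the total imbalance studied in \cite{B}. The {\em sources} and {\em sinks} of a subgraph are the local minima and maxima of $h$ restricted to it; they depend only on $D$.

We use two results of \cite{GY}. First, let $P$ be a polygonal graph. A unit vector $e$ orthogonal to none of its segments defines an orientation $D_e$, directed by increasing $\langle e,\cdot\rangle$. By \cite[Lemma 1, Corollary 5 and Theorem 1]{GY},
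\begin{equation}\label{crofton}
\nc(P)=\frac14\int_{S^2}p(D_e)\,dA(e).
\end{equation}
Thus $\nc(P)$ is $\pi$ times the mean of $p(D_e)$. For a continuous graph, $\nc$ is defined as a supremum over inscribed polygonal graphs. Second, an embedded graph $\Gamma$ with $\nc(\Gamma)<\infty$ is isotopic to a polygonal graph $P$ with $\nc(P)\leq\nc(\Gamma)$ (\cite[Theorem 3]{GY}; see also \cite{DS}). It will therefore suffice to consider polygonal graphs.

\begin{defi}
An orientation is {\em tangled} if it contains one of the following:
\begin{itemize}
\item[(T1)] a cycle with more than one source;
\item[(T2)] two disjoint cycles, each with one source and one sink, with no directed path from the sink of either to the source of the other;
\item[(T3)] two cycles with exactly one common point, which is not a source or a sink of either.
\end{itemize}
Otherwise it is {\em untangled}. We set
$$\phi(G)=\min_D p(D),\qquad \kappa(G)=\min_{D\ {\rm tangled}}p(D).$$
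\end{defi}

If $\delta(v)\geq1$, we may {\em pull down} an edge leaving $v$: insert a new vertex in the edge and direct both halves away from it. The new vertex is a source, so no directed cycle is created. If $\delta(v)\leq-1$, an edge entering $v$ may be {\em pulled up} in the same way.

\begin{lem}\label{basic}
Let $h$ be a height function for $D$.
\begin{itemize}
\item[(a)] A level of $h$ containing no vertex has at most $p(D)$ points.
\item[(b)] The isotopy class of any lift of $h$ contains embeddings with $\nc$ arbitrarily close to $\pi p(D)$.
\item[(c)] Deleting a vertex of degree $1$, with its edge, does not increase $p$. It does not change whether $D$ is tangled or whether a lift is knotted.
\item[(d)] Pulling an edge at $v$ preserves $p$ if $|\delta(v)|\geq2$, and raises $p$ by one if $|\delta(v)|=1$.
\end{itemize}
\end{lem}

\begin{proof}
The number of points in (a) is the sum of $\delta(v)$ over the vertices below the level.

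For (b), follow \cite{M1} and \cite{GY} in multiplying the horizontal coordinates by $\varepsilon\to0$. For each nonhorizontal $e$, the orientation $D_e$ eventually agrees with $D$ or its reverse. Now apply bounded convergence in \eqref{crofton}.

In (c), the sum $\sum|\delta|$ loses one at the deleted vertex and gains at most one at its neighbor. The deleted edge lies on no cycle and on no path between cycles, and it can be shrunk along itself by an isotopy.

In (d), the new vertex has $|\delta|=2$, while $|\delta(v)|$ falls by two in the first case and is unchanged in the second.
\end{proof}

\section{HEIGHT FUNCTIONS WHICH FORCE UNKNOTTING}\label{force}

In this section a {\em level} is a set $h^{-1}(t)$ containing no vertex. Its points are called {\em legs}, and its two {\em sides} are $\{h\leq t\}$ and $\{h\geq t\}$. A braid inserted at a level can be undone if the level has at most three legs, or if all the strands run into one vertex. The next definition gives a form of the second condition which is suited to induction.

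\begin{defi}
A vertex $v$, lying in the side $S$ of a level, is a {\em hub} for that level if
\begin{itemize}
\item[(H1)] every leg is joined to $v$ by a path in $S$, and no component of $S\setminus v$ contains two legs; and
\item[(H2)] among the components of $S\setminus v$ which contain a leg, at most one has a point farther in height from the level than $v$.
\end{itemize}
A height function is {\em simple} if every level with at least four legs has a hub.
\end{defi}

\begin{lem}\label{simple}
Suppose $G$ has no vertex of degree $1$ and $D$ is untangled. Then every height function for $D$ is simple. Moreover, if a cut edge is directed from $x$ to $y$, then $x$ is the highest point of the component containing it when that edge is removed, and $y$ is the lowest point of the other component.
\end{lem}

\begin{proof}
By a {\em block} we mean a maximal $2$-connected subgraph containing a cycle. Any two vertices of a block $B$ lie on a common cycle. Since (T1) is absent, $B$ has a single source $s_B$ and a single sink. Hence if $B$ meets a level, its intersection with each side is connected, and a cycle through its source and sink crosses that level. The absence of (T1) and (T2) also gives:
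\begin{itemize}
\item[$(*)$] no cycle crosses a level four times, and two cycles crossing the same level intersect.
\end{itemize}

{\bf (1)} Consider a cut edge from $x$ to $y$, and the components $G_x,G_y$ left by its removal. Both contain cycles. Since (T2) is absent, there is a directed path from the sink of any cycle of $G_x$ to $G_y$, and it passes through $x$.

Suppose the highest vertex $z$ of $G_x$ is not $x$. Then $z$ lies on no cycle, so its edges are cut edges, and there are at least two of them. One of them separates a cycle from $x$. The directed path from that cycle to $x$ passes through $z$, which is impossible because $z$ is higher than $x$. The argument for $G_y$ is symmetric.

This proves the last assertion. In particular a level meeting a cut edge has only one leg. We now fix a level with at least four legs. All of its legs lie in blocks.

{\bf (2)} Suppose only one block $B$ meets the level. We look for a vertex satisfying (H1). Choose a minimal tree containing the legs in one side of $B$.

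If the tree is not a subdivided star, it contains two disjoint paths between legs. If it is a star whose center fails (H1), some path joins two of its rays and is otherwise disjoint from the star. Using two further rays, we again find two disjoint paths between legs. In either case, extend the two paths to a spanning tree of that side of $B$, and delete an edge between them. This divides the legs into two sets, each of size at least two, lying in disjoint connected subgraphs.

If no vertex satisfies (H1), we obtain such a division $A_1,A_2$ from the lower side and another, $A_1',A_2'$, from the upper side. There are four legs of which each of these four sets contains two. Indeed, if all the sets $A_i\cap A_j'$ are nonempty, take one leg from each. If, say, $A_1\cap A_2'$ is empty, take two legs from $A_1$ and two from $A_2'$. The four legs are paired by disjoint paths below the level, and also by disjoint paths above it. These paths form one cycle crossing the level four times or two disjoint cycles crossing it, contrary to $(*)$.

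{\bf (3)} Suppose several blocks meet the level. By $(*)$ they intersect in pairs, so they have a common vertex $v$. Every cycle crossing the level contains $v$, since it meets a cycle in another of these blocks.

A path in the side of $v$ which joins two legs and avoids $v$ must stay in one block. It could be closed up in the other side of that block, giving a cycle which crosses the level and misses $v$. Thus no such path exists, and $v$ satisfies (H1).

{\bf (4)} It remains to prove (H2) for the vertex $v$ found in (2) or (3). We may assume $v$ is in the lower side $S$. Let $K$ be a component of $S\setminus v$ whose leg lies in the block $B$, and suppose $K$ has a point lower than $v$. We claim that $K\cap B$ has such a point.

Otherwise the low point belongs to a subgraph $A$ attached to $B$ at a single cut vertex $x\in K$, where $x$ is higher than $v$. Every block meeting the level contains $v$, so $A$ misses the level and lies in $K$. As there are no vertices of degree $1$, $A$ contains a cycle $C$.

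Choose two legs outside $K$ which lie in a common block. Join them below the level through $v$, and above the level within their block. This gives a cycle $Z$ which crosses the level and is disjoint from $K$. Since (T2) is absent, there is a directed path from the sink of $C$ to the source of $Z$. It lies in $S$, so it passes first through $x$ and then through $v$. Hence $x$ is lower than $v$, a contradiction. This proves the claim.

Descending within $B$ from a point of $K\cap B$ lower than $v$, we find that $s_B$ belongs to $K$ and is lower than $v$. So each block has at most one such component $K$. Suppose two blocks each had one. In each of them take a cycle through the source and sink. Both cycles contain $v$ by (3), and they form the configuration (T3). This proves (H2).
\end{proof}

\begin{lem}\label{lift}
Every lift $P$ of a simple height function on a finite connected graph is unknotted.
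\end{lem}

\begin{proof}
We use induction on the number $n$ of vertices. Bends in the interior of the monotone edges are not counted as vertices.

{\bf (1)} Let $n\leq3$. Up to level-preserving isotopy, two lifts differ only by braids inserted just above the lowest vertex and just below the highest. Such a braid is removed by twisting at that vertex; this is the combing used in \cite{GY} and \cite{DS}. Since one lift lies in a vertical plane, all lifts are unknotted.

{\bf (2)} Let $n\geq4$, and choose a level $t$ with at least two vertices on each side. Form $P^-$ from the lower side by joining each leg by a segment to one new vertex $w$ above the level. Form $P^+$ symmetrically. Both graphs are connected and have fewer than $n$ vertices.

We check that the height function of $P^-$ is simple. Consider a level $t'$ with at least four legs. If $t'\geq t$, then $w$ is a hub. If $t'<t$, let $v$ be a hub for $t'$ in $P$. There are three cases.
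\begin{itemize}
\item If $v$ is below $t'$, its side is unchanged, so it remains a hub.
\item If $v$ is above $t$, no two legs of $t'$ are joined within the slab between $t'$ and $t$, and each is joined in that slab to the level $t$. So $w$ is a hub.
\item If $v$ is between $t'$ and $t$, then by (H2) at most one of the components containing legs is affected when everything above $t$ is collapsed to $w$. So $v$ remains a hub.
\end{itemize}
The same argument applies to $P^+$. By induction, $P^-$ and $P^+$ are unknotted.

{\bf (3)} The plane at height $t$, together with $\infty$, is a sphere $\Sigma$ bounding balls $B^\pm$ in $S^3$. The ball $B^+$ is a regular neighborhood of $w$ in the pair $(S^3,P^-)$. By uniqueness of regular neighborhoods, we may choose a sphere containing $P^-$ which meets $B^+$ in a disk. Hence $P\cap B^-$ lies in a properly embedded disk $\Delta^-\subset B^-$. Likewise $P\cap B^+$ lies in a properly embedded disk $\Delta^+\subset B^+$.

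It suffices to choose these disks with the same boundary. An isotopy of $\Sigma$ fixing the legs extends over a collar of $\Sigma$ so as to preserve $P$. So it is enough that the two boundaries be isotopic relative to the legs. If there are at most three legs, this holds for any two simple closed curves through them.

{\bf (4)} Suppose there are $r\geq4$ legs and a hub $v$, say in the lower side. Let $K_i$ be the closure of the component of $P^-\setminus\{v,w\}$ containing the $i$-th leg. It contains $v$ and has just one edge at $w$. Since $P^-$ is abstractly planar and has a path from $v$ to $w$ outside $K_i$, there is a plane embedding of $K_i$ with $v$ and $w$ on the outer face. Let $K_0$ be the rest of $P^-$, which is attached only at $v$.

We build a model of $P^-$ in the suspension of a $2$-sphere, with poles $v$ and $w$. Take disjoint arcs $\alpha_0,\dots,\alpha_r$ on the equatorial sphere. For $i\geq1$, place $K_i$ in the suspension of $\alpha_i$, so that its part in the upper half is the meridian from an interior point $q_i$ of $\alpha_i$ to $w$. Place $K_0$ in the cone from $v$ over $\alpha_0$, away from the equator.

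The arcs lie on a simple closed curve, so the model is unknotted. By Mason's theorem and uniqueness of regular neighborhoods, $(B^-,P\cap B^-)$ is homeomorphic to the lower half of the model. Any simple closed curve through $q_1,\dots,q_r$ can be isotoped, fixing these points, to contain all the arcs $\alpha_i$. The cone from $v$ over it then contains the lower half of the graph. We may therefore choose $\partial\Delta^-$ in any prescribed isotopy class, and in particular in that of $\partial\Delta^+$.
\end{proof}

\begin{pro}\label{unknot}
If $D$ is untangled, every lift of a height function for $D$ is unknotted.
\end{pro}

\begin{proof}
Remove vertices of degree $1$ by Lemma \ref{basic}(c), and apply Lemmas \ref{simple} and \ref{lift}.
\end{proof}

\section{HEIGHT FUNCTIONS WHICH PERMIT KNOTTING}\label{permit}

The configuration (T1) is the obstruction found in \cite[Proposition 10]{GY}. We include it in order to treat the three cases together.

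\begin{pro}\label{knot}
If $D$ is tangled, it has a height function with a level of at least four points and with knotted lifts in infinitely many isotopy classes.
\end{pro}

\begin{proof}
A lift of a subgraph extends to a lift of $G$, by choosing the remaining horizontal coordinates in general position. An embedding of $G$ has only finitely many subgraphs. So it is enough to find infinitely many knotted types among the lifts of the given configuration.

We use the $2$-bridge diagram of the $(2,q)$ torus knot or link. It has two overpasses and two underpasses, and every crossing is between an overpass and an underpass.

{\bf (1)} A cycle as in (T1) has, for some $t$, four points in cyclic order which lie alternately above and below height $t$. Parameterize the diagram by the cycle, so that the overpasses are traced near the two high points and the underpasses near the two low points. Taking $h$ as third coordinate gives the $(2,q)$ torus knot, for any odd $q\geq3$.

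{\bf (2)} For two cycles as in (T2), add to $D$ an auxiliary edge from the source of each to the sink of the other. This creates no directed cycle. Hence there is a height function for which both cycles cross a common level. The construction in (1) gives the $(2,q)$ torus link, for any even $q\geq2$.

{\bf (3)} Let two cycles meet at $v$ as in (T3). We may assume that each has one source and one sink. A level just above $v$ meets them in four points. The horizontal plane $\Pi$ through $v$ meets them in $v$ and two further points $y,y'$.

The two arcs above $\Pi$, together with the segment $yy'$, form a closed curve with two maxima. As in (1), make it the $(2,q)$ torus knot, $q$ odd, using as underpasses the segment $yy'$ and a short arc about $v$. Below $\Pi$ use the mirror image, with the heights adjusted to agree with $h$.

Remove a small ball about $v$ from $S^3$. What remains is a $2$-string tangle, whose double branched cover $M$ is an isotopy invariant of the pair of cycles. The plane $\Pi$ cuts the tangle into two trivial tangles, along a disk which meets the strings in $y$ and $y'$. Thus $M$ is a union of two solid tori along an annulus.

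Fill the boundary of either solid torus so that the core of the annulus bounds a meridian disk. The result is the double branched cover of a $(2,q)$ torus knot, whose first homology has order $q$. So the core winds $q$ times around each solid torus, and
$$H_1(M)\cong\Z\oplus\Z/q\Z .$$
For an unknotted pair of cycles, $M$ is a solid torus. The lifts with $q=3,5,7,\dots$ are therefore knotted and distinct.
\end{proof}

\section{THE SHARP THRESHOLD}\label{sharp}

\begin{thm}\label{main}
Let $G$ be a finite connected graph containing a cycle.
\begin{itemize}
\item[(a)] The infimum of $\nc$ over all embeddings of $G$ in $\R^3$ is $\pi\phi(G)$.
\item[(b)] Every continuous embedding with $\nc<\pi\kappa(G)$ is unknotted.
\item[(c)] There are infinitely many knotted isotopy classes of embeddings, on each of which the infimum of $\nc$ is exactly $\pi\kappa(G)$.
\item[(d)] $\kappa(G)\geq4$, and $\kappa(G)-\phi(G)\in\{0,1,2\}$.
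\end{itemize}
\end{thm}

\begin{proof}
Part (a), which restates \cite[Corollary 7]{GY}, follows from \eqref{crofton} and Lemma \ref{basic}(b).

A knotted embedding $\Gamma$ with finite $\nc$ is isotopic to a polygonal graph $P$ with $\nc(P)\leq\nc(\Gamma)$. By Proposition \ref{unknot}, every orientation $D_e$ of $P$ is tangled. Thus $p(D_e)\geq\kappa(G)$, and \eqref{crofton} gives (b).

For (c), apply Proposition \ref{knot} to a tangled orientation with $p=\kappa(G)$. The infimum on each of the resulting classes is at most $\pi\kappa(G)$ by Lemma \ref{basic}(b), and at least $\pi\kappa(G)$ by (b).

The bound $\kappa\geq4$ follows from Proposition \ref{knot} and Lemma \ref{basic}(a). Finally, take an orientation with $p=\phi(G)$, choose an edge on a cycle, and reverse its middle third. This adds a source and a sink of degree $2$. It produces (T1) and raises $p$ by two.
\end{proof}

An orientation $D$ has at most $p(D)$ sources and sinks of degree $2$, and its other vertices of degree $2$ may be suppressed. Hence $\phi(G)$ and $\kappa(G)$ are found by examining finitely many orientations.

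\begin{obs}\label{trefoil}
For the theta graph, $\phi=3$ and $\kappa=4$. The constant $4\pi$ in \cite[Theorem 7]{GY} cannot be increased.
\end{obs}

The value $\phi=3$ is in \cite{GY}. Take a trefoil with two maxima and two minima, and join the two maxima by an arch above them. This knotted theta graph has $p=4$, with one local maximum and two local minima. Under horizontal shrinking its $\nc$ tends to $4\pi$, and its mean number of local minima over all directions tends to $3/2$. In particular, the statement in \cite{N} that a theta graph is unknotted whenever this mean is less than $2$ does not hold as written.

\begin{obs}
For a bouquet of $n$ circles, $\phi=2\lceil n/2\rceil$ and $\kappa=\phi+2$.
\end{obs}

All degrees are even, so $p$ is even. Each loop has a source or sink in its interior, so $p\geq n$. The value $2\lceil n/2\rceil$ is attained by putting $\lceil n/2\rceil$ loops above the vertex and the others below. Configuration (T2) cannot occur, and each of (T1) and (T3) requires two further interior sources or sinks. So tangled orientations have $p\geq n+2$, and the claim follows from Theorem \ref{main}(d).

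\begin{obs}
When $\kappa=\phi$, the strict inequality in Theorem \ref{main}(b) may be necessary.
\end{obs}

Prolong every side of a knotted polygon slightly at both ends. In the resulting graph $|\delta|\leq1$ at every vertex and for every direction. So $\nc=\pi k/2$, which is the least possible value.

\section{EMBEDDINGS AT THE THRESHOLD}\label{at}

We need two restrictions on knotted embeddings of least curvature. The first is a congruence.

\begin{pro}\label{parity}
If $G$ has a knotted embedding with $\nc=\pi\kappa(G)$, then $\kappa(G)\equiv k/2\pmod 2$.
\end{pro}

\begin{proof}
We may assume the embedding is polygonal. The function $p(D_e)$ is locally constant where defined, is at least $\kappa$, and has mean $\kappa$. So it equals $\kappa$ everywhere.

Let $\nu(e)$ count the vertices at which $\delta$ is odd and positive for $D_e$. Then $\kappa\equiv\nu(e)\pmod2$ and $\nu(e)+\nu(-e)=k$. It suffices to show that $\nu$ is constant.

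Let $e$ cross the great circle orthogonal to a segment, at a point $e_0$ lying on no other such circle. The segments orthogonal to $e_0$ form disjoint straight paths, and $D_e$ changes by the reversal of all of these paths. The reversal of any one of them is realized, in direction $e_0$, by a small perturbation of the embedding. The perturbed graph is still knotted, so reversing one path cannot decrease $p$. The changes in $p$ due to the separate paths add up to zero, so each of them is zero.

Reversing one path changes $\delta$ only at its two ends, from $(a+1,c-1)$ to $(a-1,c+1)$ for some integers $a,c$. Since $p$ is unchanged,
$$|a+1|-|a-1|=|c+1|-|c-1|.$$
Hence $a$ and $c$ are both positive, both negative or both zero. In the first two cases no odd value of $\delta$ changes sign. In the third case the values $1$ and $-1$ are exchanged. So $\nu$ is unchanged.
\end{proof}

The second restriction is a counterpart for graphs of Milnor's theorem that a knot meets some plane in six points \cite{M2}. The use of projection from a point of the curve goes back to Pannwitz \cite{P}. By the {\em corners} of a polygonal graph we mean all endpoints of its segments.

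\begin{lem}\label{four}
Let $P$ be a connected polygonal graph with no vertex of degree $1$, and with a vertex $v$ of degree at least $3$. If every plane containing no corner meets $P$ in at most four points, then $P$ is unknotted.
\end{lem}

\begin{proof}
We may assume that $P$ does not lie in a plane.

{\bf (1)} A plane through $v$ containing no other corner has at least two of the segments at $v$ on one side. Translating it slightly toward that side, we see that the original plane meets $P\setminus v$ in at most two points.

For a line $L$ through $v$, let $d(L)$ count the branches of $P$ which leave $L$ at points other than $v$. A segment crossing $L$ gives two branches. Let $\Pi\supset L$ be a plane containing no corner off $L$, and let $N$ be the number of points of $P\cap\Pi$ off $L$. Tilt $\Pi$ slightly, in each of the two senses, about the line in $\Pi$ perpendicular to $L$ at $v$. Each of the $d(L)$ branches is cut by one of the tilted planes, and each of the $N$ crossings persists in both. Therefore
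$$2N+d(L)\leq4 .$$
So $d(L)\leq4$, and if $d(L)\geq3$ then every segment of $P$ is coplanar with $L$.

At most one line has $d\geq3$. If two did, every segment off their common plane would lie on a line through $v$. The point farthest from $v$ on such segments would then have degree $1$.

{\bf (2)} Suppose that at most two branches leave each open ray from $v$. The radial image $Q$ of $P\setminus v$, in the unit sphere about $v$, is then a disjoint union of polygonal arcs and simple closed curves. By (1), a generic great circle meets $Q$ at most twice.

If $Q$ has a closed component, it has no other component, since otherwise a generic great circle could be chosen to cross both. If $Q$ consists of arcs, they can be joined up into one simple closed curve. In either case $P$ lies in the cone from $v$ over a simple closed polygon, and is unknotted.

{\bf (3)} Suppose that at least three branches leave an open ray $R$ of a line $L$. Then $P$ lies in finitely many half-planes bounded by $L$, which we call pages. No page contains two branches leaving the same open ray of $L$, for then nearby lines through $v$ in that page would have $d\geq4$. The ray opposite to $R$ carries at most one branch; set aside the page containing it, if there is one.

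For each remaining page, the closure of the part of $P$ in the open page meets $L$ in a subset of $\{v,y_i\}$, for some $y_i\in R$. Number these pages so that $|y_i-v|$ is nondecreasing. By an isotopy of the $i$-th page fixing $L$, move its part of $P$ into a thin disk along the two equal sides of an isosceles triangle with base $vy_i$. The disk is to meet $L$ only in $v$ and $y_i$.

Choose the base angles to increase with $i$. When rotated about $L$ into one half-plane, these disks are nested and are disjoint off $L$. They can therefore all be rotated into a single page, opposite the page set aside. Now $P$ lies in a plane.
\end{proof}

\section{F\'ARY--MILNOR THEOREMS WITH A CLOSED BOUND}\label{closed}

We begin with graphs which remain connected when any one point is removed.

\begin{thm}\label{nocut}
Suppose $G$ has no cut point and is not a circle. Then either $\kappa(G)=\phi(G)$, or all of the following hold:
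\begin{itemize}
\item[(a)] $G$ has at least two vertices of degree $3$;
\item[(b)] $\phi(G)=2+k/2$ and $\kappa(G)=3+k/2$;
\item[(c)] every embedding of $G$ with $\nc\leq\pi(3+k/2)$ is unknotted.
\end{itemize}
\end{thm}

\begin{proof}
Any two points of $G$ lie on a cycle, so an orientation with two sources or two sinks is tangled. Suppose $\kappa>\phi$, and let $D$ have $p(D)=\phi$. Then $D$ has one source and one sink.

The source has degree at most $3$. Otherwise, pulling down two of its edges would give two sources without changing $p$, by Lemma \ref{basic}(d). If it has degree $3$, pull down one edge. Treating the sink likewise, we may assume that both have degree $2$. Every other vertex has $|\delta|\leq1$, since otherwise one pull would give a second source or sink without changing $p$. Hence $\phi=2+k/2$.

Only one edge enters the lowest topological vertex, since two would form a loop through the source and make that vertex a cut point. As $|\delta|\leq1$ there, its degree is $3$. The same holds for the highest topological vertex, which proves (a).

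Pulling down an edge at the lowest topological vertex gives a second source and raises $p$ by one. This proves (b). Part (c) follows from Theorem \ref{main}(b) and Proposition \ref{parity}.
\end{proof}

\begin{cor}
Let $\theta_m$ consist of two vertices joined by $m$ edges. For $m\geq4$, the minimum $m\pi$ of net total curvature is also the infimum on infinitely many knotted isotopy classes of $\theta_m$.
\end{cor}

\begin{proof}
The value $m\pi$ is computed in \cite{GY}. Since $\theta_m$ has no vertex of degree $3$, we have $\kappa=\phi$. Apply Theorem \ref{main}(c).
\end{proof}

\begin{obs}
The second alternative of Theorem \ref{nocut} occurs with arbitrarily large degrees and thresholds.
\end{obs}

For $n\geq3$, join consecutive vertices of $v_0,\dots,v_{2n-3}$ by $2,3,\dots,n,\dots,3,2$ parallel edges, and add one edge from $v_0$ to $v_{2n-3}$. Here $k=2n-2$. Directing the edges by increasing index gives $p=2+k/2$, which is minimal because there are no vertices of degree $1$.

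In any minimizing orientation, the source and sink are unique and have degree at most $3$, and $|\delta|\leq1$ elsewhere. So the lowest and highest topological vertices are the two of degree $3$, and the heights of the $v_i$ are monotone in $i$. Each cycle then has one source. Disjoint cycles are digons joined by a directed path, and cycles with one common point are adjacent digons meeting at the sink of one of them. Thus every minimizing orientation is untangled, and $\kappa=n+2$.

\medskip

We turn to {\em trivalent} graphs, meaning those which have topological vertices, all of degree $3$. Call such a graph a {\em chain} if it consists of two or more blocks in a row, consecutive blocks being joined by one edge, subject to the following conditions. Each end block is a circle or a theta graph. Each other block is either
\begin{itemize}
\item a theta graph whose two attaching points lie on different edges; or
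\item a circle in which finitely many disjoint arcs (possibly none) have been doubled, all on the same one of the two arcs between the attaching points.
\end{itemize}

\begin{thm}\label{tri}
If the trivalent graph $G$ is a theta graph or a chain, then $\phi(G)=2+k/2$, $\kappa(G)=3+k/2$, and every embedding with $\nc\leq\pi(3+k/2)$ is unknotted. Every other connected trivalent graph has $\kappa(G)=\phi(G)$.
\end{thm}

\begin{proof}
As in \cite[Theorem 4]{GY}, $p(D)=E+k/2$, where $E\geq2$ is the total number of sources and sinks. A hub for four legs would have degree at least $4$. By Lemma \ref{simple} and Proposition \ref{knot}, an orientation is therefore tangled if and only if one of its height functions has a level with at least four points.

{\bf (1)} Let $D$ be untangled, and collapse each block to a point to obtain a tree. By the last assertion of Lemma \ref{simple}, no two edges of this tree leave the same node, and no two enter the same node. So the tree is a directed path. By the same assertion, each block is entered at its source and left at its sink. Hence $E=2$.

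{\bf (2)} Suppose $\kappa>\phi$. By (1), the minimizing orientations are those with $E=2$, and all of them are untangled. Choose one whose source and sink have degree $2$, by pulling if necessary.

Within a block, each level has two or three points. The trivalent vertices between the source and sink of the block therefore occur in consecutive pairs $(a_i,b_i)$, with one strand splitting at $a_i$ and two strands merging at $b_i$. Thus the block consists of two rails from its source to its sink, and each pair is either a doubled arc on one rail or a rung joining the rails. A rung may be reversed without changing $E$.

Suppose two consecutive pairs are not both doubled arcs on the same rail. After reversing rungs if necessary, $b_i$ and $a_{i+1}$ lie on different rails. Their heights can then be exchanged, which gives a level with four points. So the block has either a single rung, or only doubled arcs on one rail.

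Suppose the block contains the source of $G$ and has at least two doubled arcs. Move the source to a point between the first two of them. This keeps $E=2$ and puts doubled arcs on both rails, which was just excluded. The same applies to the sink. Hence $G$ is a theta graph or a chain.

{\bf (3)} Conversely, a theta graph or a chain has an orientation with $E=2$. For the theta graph any such orientation has $p=3$ and is untangled. In a chain, each end block contains a source or sink of $G$. If $E=2$, the blocks are therefore stacked one above another, and each inner block runs from one attaching point to the other. Each permitted block then has at most three points on a level. So all minimizing orientations are untangled.

Pulling an edge at a vertex with $|\delta|=1$ gives $E=3$, which is tangled by (1). Hence $\kappa=3+k/2$, and Proposition \ref{parity} excludes knotted embeddings with $\nc=\pi\kappa$.
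\end{proof}

Our last theorem makes no assumption on the type of the graph. It contains the F\'ary--Milnor theorem and the unknotting statement of \cite[Theorem 7]{GY}, and it adds the case of equality to the latter.

\begin{thm}\label{fourpi}
Let $\Gamma$ be a finite connected graph, continuously embedded in $\R^3$. If $\nc(\Gamma)\leq4\pi$, then $\Gamma$ is unknotted.
\end{thm}

\begin{proof}
Suppose $\Gamma$ is knotted, and pass to an isotopic polygonal graph $P$ with $\nc(P)\leq4\pi$. Polygonal trees are unknotted, so $P$ contains a cycle. By Lemma \ref{basic}(c) and \eqref{crofton}, we may assume that $P$ has no vertex of degree $1$. By Milnor's strict inequality \cite{M1}, $P$ is not a circle, so it has a vertex of degree at least $3$.

Every $D_e$ is tangled, so $p(D_e)\geq4$. By \eqref{crofton}, $p(D_e)=4$ for almost all $e$. Lemma \ref{basic}(a) now shows that almost every plane meets $P$ in at most four points. The number of intersection points is locally constant among planes containing no corner, so the bound holds for all such planes. By Lemma \ref{four}, $P$ is unknotted, a contradiction.
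\end{proof}

The constant is optimal already for the circle and for the theta graph. Connectedness cannot be dropped, since two linked round circles have $\nc=4\pi$.

\begin{rem}\label{open}
Theorem \ref{main} gives the exact threshold for every graph. One may further ask whether $\kappa(G)>\phi(G)$ always implies that embeddings with $\nc=\pi\kappa(G)$ are unknotted. We have proved this when $G$ has no cut point, when $G$ is trivalent, when $\kappa(G)=4$, and when $\kappa(G)\not\equiv k/2\pmod2$. We have neither a proof nor a counterexample for the remaining graphs.
\end{rem}

\end{document}
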